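\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}\newcommand{\Eb}{E_{\mathrm b}}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Diff}{Diff}\DeclareMathOperator{\Fix}{Fix}
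\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\TP}{TP}

\title{A knot energy whose gradient flow untangles every unknot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a smooth self-avoidance energy, invariant under rigid motions and reparametrizations, whose sum with the bending energy satisfies the Palais--Smale condition and has no critical unknots except the round circles. The $H^2$-gradient flow of this sum carries every unknot to a circle at an exponential rate. In each of the other knot classes the same energy has a single local minimizer up to congruence, and this minimizer attracts an open and dense set of initial knots. No invariant energy can do without the exceptional set, since every nontrivial class must contain a second critical knot. The self-avoidance term is obtained by an inductive construction and is not given by a closed formula.
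\end{abstract}

\section{Introduction}

\subsection{Untangling knots by gradient flows}
Fukuhara \cite{Fu} and O'Hara \cite{OH} introduced knot energies in order to simplify a knot by steepest descent. If the energy blows up at self-intersections, then its gradient flow preserves the knot type. One would like it to have two further properties.
\begin{itemize}
\item[(U)] \textsc{(Untangling)} Every unknot flows to a round circle.
\item[(I)] \textsc{(Ideal shapes)} Every knot class has a single stable shape, and the flow finds it from generic initial data.
\end{itemize}
Freedman, He, and Wang \cite{FHW} discussed (U) for the M\"obius energy, in connection with Hatcher's proof of the Smale conjecture \cite{Ha}. Numerical flows do untangle many complicated examples; see \cite{KS,YSC}. The analytic framework is provided by Freches, Schumacher, Steenebr\"ugge, and von der Mosel \cite{FSSM}. They verified the Palais--Smale condition (PS) for tangent-point energies and for sums of the bending energy with many knot energies, and deduced that Sobolev gradient flows exist for all time and subconverge. D\"ohrer and Freches \cite{DF} proved full convergence for tangent-point energies. These results do not identify the limit, and symmetric criticality shows that a knot class can contain several critical knots \cite{GM}. To our knowledge, no self-avoidance energy has been shown to satisfy (U) or (I).

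Hatcher's theorem is commonly taken as evidence that an energy with property (U) could exist. By the classification of Hilbert manifolds \cite{EE}, it does yield a smooth function on the space of unknots whose only critical points are circles. Such a function, however, need not be geometric or self-repulsive, and it need not satisfy (PS) for a Sobolev metric. Moreover, the flow of a geometric energy preserves symmetries. So (U) imposes a separate topological condition for each of the infinitely many symmetry groups of unknots. In this paper we show that all these requirements can be met, together with (I), by a total energy of the kind studied in \cite{FSSM}.

\subsection{Total energies on the arclength manifold}
We work on the set of centered, arclength parametrized knots
\[
\cA:=\Big\{\gamma\in H^2(\R/\Z,\R^3):\gamma\text{ injective},\ |\gamma'|=1,\ \textstyle\int\gamma=0\Big\}.
\]
It is a smooth submanifold of $H^2$, and its components are the knot classes \cite[Section 3]{FSSM}. Gradients refer to the metric induced by $H^2$. The group $G:=\SO(3)\times\OO(2)$ acts on $\cA$ by rotations of $\R^3$ and isometries of $\R/\Z$. We call two knots \emph{congruent} if they lie in the same orbit. A $G$-invariant functional on $\cA$ extends to all regular $H^2$-knots as a functional that is invariant under rigid motions, scalings, and reparametrizations.

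The bending energy is $\Eb(\gamma):=\frac12\int|\gamma''|^2$. A subset of $\cA$ is \emph{controlled} if it is bounded in $H^2$ and its elements are uniformly bilipschitz. We call $\cF\colon\cA\to[0,\infty)$ an \emph{admissible self-avoidance energy} if it is $G$-invariant and weakly sequentially continuous, and if the sublevel sets of $\Eb+\cF$ are controlled. By \cite[Section 4.2]{FSSM}, all positive multiples of the M\"obius energy are admissible. So are those of O'Hara's energies, the tangent-point energies, and the integral Menger curvatures in the parameter ranges of \cite[Theorem 1.1]{FSSM}.

\subsection{Main results}

\begin{theorem}[An untangling energy]\label{thm:main}
For every admissible $\cF$ there is an admissible self-avoidance energy $\cR\in C^\infty(\cA)$ with $\cR\ge\cF$ such that $\cT:=\Eb+\cR$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $\cT$ satisfies {\rm(PS)}. Every solution of $\dot\gamma=-\nabla\cT(\gamma)$ exists for all $t\ge0$ and converges in $H^2$, at an exponential rate, to a critical knot.
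\item[\rm(ii)] The round circles are the only critical unknots. Hence every unknot flows to a round circle.
\item[\rm(iii)] Up to congruence, every knot class contains exactly one local minimizer of $\cT$. The knots that flow to a local minimizer form an open and dense subset of the class.
\end{enumerate}
\end{theorem}

The term $\cR$ is of lower order in a strong sense. On each controlled subset of a knot class it is a smooth function of the twist of the Seifert framing and of finitely many Fourier coefficients of the curvature vector in that framing.

The difference between (ii) and (iii) is unavoidable.

\begin{theorem}[Further critical knots in nontrivial classes]\label{thm:second}
Let $\cE\in C^{1,1}_{\mathrm{loc}}(\cA)$ be $G$-invariant and bounded from below, with complete sublevel sets, and let $\cE$ satisfy {\rm(PS)}. Then every nontrivial knot class contains two critical knots that are not congruent. The same holds with $H^{1+s}$, $s\in(\frac12,1)$, in place of $H^2$, and thus for the tangent-point energies $\TP^{(p,2)}$ with $p\in(4,5)$.
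\end{theorem}

Theorem \ref{thm:main} is an existence result. We have no closed formula for $\cR$, and we do not decide (U) or (I) for any of the classical energies. We also do not claim that $\cR$ is invariant under reflections of $\R^3$. The proof of (ii) uses the Smale conjecture in its equivariant form, due to Chow and Li \cite{CL}, so it is not a new proof of that conjecture.

\subsection{Outline of the paper}
In Section \ref{sec:top} we show that the unknots with a given finite symmetry form a weakly contractible space modulo rotations. In Section \ref{sec:curv} we describe knots by their curvature in a uniformly twisted version of Bishop's frame \cite{Bi}. Truncating Fourier series then produces invariant finite-dimensional submanifolds. Section \ref{sec:engulf} turns the contraction of the unknots into equivariant diffeomorphisms of these submanifolds. To prevent different knots from merging during the contraction, we store each initial knot in small high-frequency oscillations of the curvature. Section \ref{sec:energy} builds the energy on larger and larger sublevel sets. For the unknot this follows the engulfing and monotone union arguments of Stallings \cite{St} and Brown \cite{Br}. For the other classes we extend by superharmonic functions. Both theorems are proved in Section \ref{sec:flow}.

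For equivariant tubular neighborhoods, smooth approximation, and isotopy extension we refer to \cite[Chapter VI]{Bre}. The corresponding fibration theorems for diffeomorphism groups can be found in \cite[Chapter 3]{HKMR}.

\section{The topology of symmetric unknots}\label{sec:top}
We rely on two known results.

\begin{theorem}[Finite group actions on $S^3$]\label{thm:known}\
\begin{enumerate}
\item[\rm(i)] Every smooth action of a finite group on $S^3$ is smoothly conjugate to an orthogonal action \cite{DL}.
\item[\rm(ii)] For every finite subgroup of $\SO(4)$, the inclusion of its centralizer in $\SO(4)$ into its centralizer in $\Diff^+(S^3)$ is a weak homotopy equivalence \cite{CL}.
\end{enumerate}
\end{theorem}
Part (ii) is the generalized Smale conjecture for orientable spherical orbifolds, which extends \cite{Ha,BK}. Its formulation for normalizers implies the one above, because the centralizer is open and closed in the normalizer.

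Let $\OO(2)$ act on $S^3\subset\C^2$ by $(z,w)\mapsto(az,w)$ and $(z,w)\mapsto(a\bar z,\bar w)$, where $|a|=1$. This action fixes $\infty:=(0,1)$ and commutes with $\tau(z,w):=(z,-w)$. Stereographic projection identifies $S^3\setminus\{\infty\}$ with $\R^3$, and $\OO(2)$ with the group of rotations that preserve the unit circle $C:=\{w=0\}$. We identify $C$ with $\R/\Z$.

Fix a finite subgroup $\Lambda\subset\OO(2)$. Let $\cD$ and $Z$ be its centralizers in $\Diff^+(S^3)$ and $\SO(3)$. Subscripts on $\cD$ indicate pointwise stabilizers.

\begin{lemma}[Stabilizers]\label{lem:stab}
The group $\cD_C$ acts transitively on $\Fix(\Lambda)\setminus C$, the group $\cD_{C,\infty}$ is weakly contractible, and $Z\hookrightarrow\cD_\infty$ is a weak equivalence.
\end{lemma}
\begin{proof}
Let $S$ be the group of maps $(z,w)\mapsto(z,aw)$ that lie in $\cD$. It is a circle if $\Lambda\subset\SO(2)$, and equals $\{1,\tau\}$ otherwise. Let $\cW\subset\cD$ consist of the maps that are the identity on $\{|w|\le\frac12\}$.

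An element of $\cD_C$ induces an equivariant automorphism of the normal bundle of $C$. This automorphism has degree zero, since linking numbers are preserved. The space of such automorphisms deformation retracts onto $S$: use the polar decomposition, and then deform the rotation angle, a real function on $C$, linearly to its mean. By uniqueness of tubular neighborhoods, $\cW\times S\to\cD_C$ is a weak equivalence. The same argument applies to the centralizer $\widetilde\cD$ of $\Lambda\times\langle\tau\rangle$ and gives $\widetilde\cW\times S\simeq\widetilde\cD_C$.

Elements of $\widetilde\cD$ preserve $C=\Fix(\tau)$. Restriction to $C$ is a fibration with fiber $\widetilde\cD_C$ over the group of $\Lambda$-equivariant diffeomorphisms of $C$. By linear interpolation of lifts to $\R$, this base deformation retracts onto its subgroup of isometries. Compare this fibration with its restriction to $\widetilde\cD\cap\SO(4)$, whose fiber is $S$. Theorem \ref{thm:known}(ii) and the five lemma show that $S\hookrightarrow\widetilde\cD_C$ is a weak equivalence. Hence $\widetilde\cW$ is weakly contractible. The equivariant double covering
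\begin{equation}\label{eq:cover}
(z,w)\mapsto(z,w^2/|w|)
\end{equation}
of $S^3\setminus C$ identifies $\widetilde\cW$ with $\cW$. So $S\hookrightarrow\cD_C$ is a weak equivalence.

The set $\Fix(\Lambda)$ is $S^3$, the circle $\{z=0\}$, a great circle meeting $C$ twice, or $\{(0,\pm1)\}$. In each case, evaluation at $\infty$ is a homotopy equivalence from $S$ to $\Fix(\Lambda)\setminus C$. The evaluation fibration $\cD_C\to\Fix(\Lambda)\setminus C$ is therefore onto, and its fiber $\cD_{C,\infty}$ is weakly contractible. Finally, $\cD\cap\SO(4)$ acts transitively on $\Fix(\Lambda)$ with stabilizer $Z$. Comparing with the action of $\cD$ and using Theorem \ref{thm:known}(ii) again, we obtain the last claim.
\end{proof}

\begin{lemma}[Normal form]\label{lem:normal}
Let $\rho\colon\Lambda\to\SO(3)$ be a homomorphism, and let $\gamma\colon C\to\R^3$ be a smooth unknot with $\gamma\circ g=\rho(g)\gamma$ for all $g\in\Lambda$. Then there is $\psi\in\Diff^+(S^3)$ with
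\[
\psi|_C=\gamma,\qquad\psi(\infty)=\infty,\qquad\psi\circ g=\rho(g)\circ\psi\quad\text{for all }g\in\Lambda.
\]
Moreover, $\rho$ is conjugate in $\SO(3)$ to the inclusion of $\Lambda$.
\end{lemma}
\begin{proof}
The double cover of $S^3$ branched along $\gamma$ is a $3$-sphere. Give it a smooth structure by halving the angle in an invariant tubular neighborhood. Lift each $\rho(g)$ so that it fixes a chosen preimage of $\infty$. Together with the deck transformation this defines a smooth, orientation preserving action of $\Lambda\times\Z/2$.

By Theorem \ref{thm:known}(i) we can identify the cover with $S^3$, preserving orientation, so that the action is orthogonal. We may assume that the deck transformation is $\tau$ and that the chosen point has $w>0$. Each element of $\Lambda$ then preserves both factors of $\C^2$, and acts on $w$ as the identity or by conjugation. So $\Lambda$ acts through a homomorphism into our copy of $\OO(2)$.

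The lifted parametrization of the branch curve is an equivariant diffeomorphism of $C$, and it is equivariantly isotopic to an isometry. After an isotopy and composition with an element of $\OO(2)$ it is the identity. The homomorphism is then the inclusion. After another isotopy, our identification is a fiberwise isometry on a small tubular neighborhood. By means of \eqref{eq:cover} it now descends to an equivariant diffeomorphism $\psi$ with $\psi|_C=\gamma$. Lemma \ref{lem:stab} allows us to arrange $\psi(\infty)=\infty$. Differentiating at $\infty$ shows that $\rho$ and the inclusion are equivalent representations. They are therefore conjugate in $\OO(3)=\SO(3)\times\{\pm1\}$, hence in $\SO(3)$.
\end{proof}

Let $\cU\subset\cA$ be the class of unknots. The group $\OO(2)$ acts on $\cQ:=\cU/\SO(3)$.

\begin{theorem}[Symmetric unknots]\label{thm:sym}
For every finite $\Lambda\subset\OO(2)$ the fixed set $\cQ^\Lambda$ is weakly contractible.
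\end{theorem}
\begin{proof}
Since $\SO(3)$ acts freely on $\cU$, the class of $\gamma$ is fixed if and only if $\gamma\circ g=\rho(g)\gamma$ for a homomorphism $\rho$. Apply Lemma \ref{lem:normal} to a mollification of $\gamma$. It shows that $\rho$ becomes the inclusion after a rotation of $\gamma$. Thus $\cQ^\Lambda=\cU_\Lambda/Z$, where $\cU_\Lambda$ consists of the $\gamma\in\cU$ with $\gamma\circ g=g\gamma$ for all $g\in\Lambda$.

The set $\cU_\Lambda$ is a deformation retract of the open set of regular equivariant $H^2$-unknots. To see this, use the deformation to arclength from \cite[Section 3.2]{FSSM}, followed by centering. It is equivariant if the additive constant in the normalized arclength function $\ell$ is fixed by $\int_0^1(\ell(t)-t)\,dt=0$. The open set is in turn weakly equivalent to the space of smooth equivariant unknots \cite{Pa}.

By Lemma \ref{lem:normal} the latter space is $\cD_\infty/\cD_{C,\infty}$. By Lemma \ref{lem:stab}, the inclusion of the $Z$-orbit of the round circle into $\cU_\Lambda$ is therefore a weak equivalence. This orbit is a fiber of the principal bundle $\cU_\Lambda\to\cU_\Lambda/Z$, and the claim follows.
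\end{proof}

\section{The manifold of curvature functions}\label{sec:curv}

\subsection{Curvature coordinates}
Consider the real Hilbert space $\cH:=\R\times L^2(\R/\Z,\C)$. For $x=(\omega,u)\in\cH$ with $u=u_1+iu_2$, let the frame $A_x=(T,\nu_1,\nu_2)\colon[0,1]\to\SO(3)$ solve
\[
T'=u_1\nu_1+u_2\nu_2,\qquad\nu_1'=-u_1T+\omega\nu_2,\qquad\nu_2'=-u_2T-\omega\nu_1,\qquad A_x(0)=\mathrm{Id},
\]
and put $\gamma_x(t):=\int_0^tT$. The map $x\mapsto A_x\in H^1$ is smooth, and its derivatives are bounded on bounded sets. The Arzel\`a--Ascoli theorem and uniqueness of solutions give
\begin{equation}\label{eq:weak}
x_k\rightharpoonup x\quad\Longrightarrow\quad A_{x_k}\to A_x\ \text{uniformly}.
\end{equation}
Let $\cS$ be the set of $x$ for which $\gamma_x$ and $A_x$ close up, $\gamma_x$ is embedded, and $\gamma_x$ has linking number zero with its push-off along $\nu_1$. It is an open subset of the zero set of
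\[
\Xi(x):=\big(\gamma_x(1),\,A_x(1)-A_x(1)^{\mathsf T}\big)\in\R^3\times\mathfrak{so}(3).
\]

\begin{lemma}[Closing conditions]\label{lem:closing}
If $x_k\rightharpoonup x$, then $D\Xi(x_k)\to D\Xi(x)$ in operator norm. For $x\in\cS$ the map $D\Xi(x)$ is onto. In particular, $\cS$ is a smooth submanifold of codimension six.
\end{lemma}
\begin{proof}
For a variation $(\xi_0,\xi_1+i\xi_2)$ of $x$ put $\eta:=\xi_0T-\xi_2\nu_1+\xi_1\nu_2$. Then $A_x(1)$ varies by the infinitesimal rotation $\int_0^1\eta$, and $\gamma_x(1)$ varies by $\int_0^1\eta\times(\gamma_x(1)-\gamma_x)$. So the first claim follows from \eqref{eq:weak}.

A covector annihilating the image is given by $a,b\in\R^3$ such that $m:=a+(\gamma_x(1)-\gamma_x)\times b$ has the form $\mu T$ with $\int\mu=0$. Since $m'=-T\times b$ is normal to $T$, the function $\mu$ is constant, hence zero. Thus $T\times b\equiv0$. As $\gamma_x$ is closed, we get $b=0$ and then $a=0$.
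\end{proof}

Every $\gamma\in\cA$ carries a closed frame of constant twist and linking number zero, unique up to a constant rotation of the normals. Indeed, take a parallel normal frame and twist it at a constant rate. The rates for which it closes form a coset of $2\pi\Z$, and consecutive rates change the linking number by one. Locally this construction is smooth in $\gamma$. So
\begin{equation}\label{eq:bundle}
\SO(3)\times\cS\to\cA,\qquad(A,x)\mapsto A\big(\gamma_x-\textstyle\int\gamma_x\big),
\end{equation}
is a smooth circle bundle.

Let $\Gamma$ be the compact Lie group that fixes $\omega$ and is generated by the \emph{phase rotations} $u\mapsto e^{i\varphi}u$, the shifts $u\mapsto u(\cdot+a)$, and the reversal $u\mapsto\bar u(-\,\cdot)$. It preserves $\cS$. From now on, invariance of objects in $\cH$ refers to $\Gamma$. By \eqref{eq:bundle}, invariant functions on $\cS$ are the same as $G$-invariant functions on $\cA$, and we use the same symbols for both. For instance, $\Eb(x)=\frac12\|u\|_{L^2}^2$, and this formula defines $\Eb$ on all of $\cH$.

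For $L>0$ put
\[
\cS^L:=\big\{x\in\cS:\|x\|\le L,\ |\gamma_x(s)-\gamma_x(t)|\ge|s-t|_{\R/\Z}/L\text{ for all }s,t\big\}.
\]
Embeddedness, knot class, and linking number persist under uniformly small changes of a closed framed curve. So by \eqref{eq:weak} the set $\cS^L$ is weakly compact and meets only finitely many knot classes. It lies in the interior of $\cS^{L'}$ for $L'>L$. Every controlled subset of $\cA$ comes from some $\cS^L$. Here $\omega$ is bounded because, along a weakly convergent sequence in $\cA$, the parallel frames converge uniformly and hence the twist rates converge.

Until the end of Section \ref{sec:energy} we fix an unoriented knot type. Let $\cK\subset\cS$ be the corresponding open invariant set, and put $\cK^L:=\cK\cap\cS^L$.

\subsection{Finite-dimensional submanifolds}
Let $V_N\subset\cH$ consist of the pairs $(\omega,u)$ in which $u$ is a trigonometric polynomial of degree at most $N$. The group $\Gamma$ acts smoothly on $V_N$. Let $P_N$ be the orthogonal projection onto $V_N$, and put $Q_N:=\mathrm{Id}-P_N$. The set
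\[
\cK_N:=\{x\in\cK\cap V_N:V_N+T_x\cS=\cH\}
\]
is an invariant submanifold of $V_N$.

\begin{lemma}[Projections]\label{lem:proj}
Fix $L$ and let $N$ be sufficiently large. Then $\cK^L\cap V_N\subset\cK_N$, and the nearest point projection $r_N$ onto $\cK_N$ is defined and smooth near $P_N(\cK^L)$ and near $\cK^L$. It is equivariant, satisfies $r_N=r_N\circ P_N$, and maps $\cK^L$ into $\cK^{2L}$. Uniformly in $x\in\cK^L$ and in unit vectors $v\in T_x\cS$,
\begin{equation}\label{eq:proj}
\|r_Nx-P_Nx\|+\|Dr_N(x)v-P_Nv\|+\|A_{r_Nx}-A_x\|_\infty\to0\qquad\text{as }N\to\infty.
\end{equation}
The map $\Theta_N:=(r_N,Q_N)$ from $\cK$ to $\cK_N\times V_N^\perp$ is a local diffeomorphism at each point of $\cK^L$.
\end{lemma}
\begin{proof}
By weak compactness it suffices to consider sequences $x_N\rightharpoonup x$ in $\cK^L$. Then $P_Nx_N\rightharpoonup x$. So $\Xi(P_Nx_N)\to0$, and by Lemma \ref{lem:closing} both $D\Xi(x_N)$ and $D\Xi(P_Nx_N)P_N$ converge in norm to the surjection $D\Xi(x)$.

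The second derivative of $\Xi$ is bounded on bounded sets. The implicit function theorem therefore applies to $\Xi|_{V_N}$ on a ball about $P_Nx_N$ whose radius does not depend on $N$. The zero set in this ball is a submanifold with uniformly bounded second fundamental form, and its distance from the center tends to zero. For a small radius it lies in $\cK_N\cap\cK^{2L}$. So $r_N$ is defined and smooth, $\|r_Nx_N-P_Nx_N\|\to0$, and $Dr_N(x_N)$ differs by $o(1)$ from the orthogonal projection onto $T_{r_Nx_N}\cK_N$. In particular $r_Nx_N\rightharpoonup x$, so that the frames converge.

For a unit vector $v\in T_{x_N}\cS$ we have $D\Xi(r_Nx_N)P_Nv=D\Xi(x_N)v+o(1)=o(1)$. Thus $P_Nv$ is $o(1)$-close to $T_{r_Nx_N}\cK_N$, which completes \eqref{eq:proj}. Finally, $D\Theta_N(x_N)$ maps one closed subspace of codimension six into another and is close to the inclusion. So it is an isomorphism.
\end{proof}

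We record a direct consequence of \eqref{eq:proj}. Given $L,L_1,t>0$, for large $N$ and all $x\in\cK^L$ we have
\begin{equation}\label{eq:back}
r_Nx\in\cK^{L_1}\ \text{ and }\ \|Q_Nx\|\le t\quad\Longrightarrow\quad x\in\cK^{2L_1+t}.
\end{equation}

\begin{lemma}[Compression]\label{lem:compress}
Fix $L_0$, let $N$ be sufficiently large, and let $n\ge N$. Let $U$ be a neighborhood of $\cK^{2L_0}\cap V_N$ in $\cK_n$. Then an equivariant isotopy of $\cK_n$ with compact support in $\cK^{6L_0}\setminus V_N$ moves $\cK^{L_0}\cap V_n$ into $U$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:proj} with $L=6L_0$, and define an invariant vector field $Y$ by $D\Theta_N(x)Y(x)=(0,-Q_Nx)$. Since $Q_NY(x)=-Q_Nx$, it is tangent to $\cK_n$. By compactness there is $\varepsilon>0$ such that $U$ contains every $x\in\cK^{6L_0}\cap V_n$ with $r_Nx\in\cK^{2L_0}$ and $\|Q_Nx\|\le\varepsilon$.

Multiply $Y$ by an invariant cutoff function on $\cK_n$ that has compact support in $\cK^{6L_0}\setminus V_N$ and equals one on $\{x\in\cK^{5L_0}:\|Q_Nx\|\ge\varepsilon\}$. Along a flow line starting in $\cK^{L_0}$, the point $r_Nx\in\cK^{2L_0}$ is constant and $\|Q_Nx\|\le L_0$ does not increase. By \eqref{eq:back} the line stays in $\cK^{5L_0}$. So $\|Q_Nx\|$ decays like $e^{-t}$ until it reaches $\varepsilon$.
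\end{proof}

We say that $F\colon\cH\to\R$ is of \emph{finite type} if $F=\Eb+g\circ P_N$ for some $N$ and some invariant $g\in C^\infty(V_N)$.

\begin{lemma}[Compactness]\label{lem:PS}
Let $F$ be of finite type and $x_k\in\cK^L$. Suppose that $\|D(F|_\cK)(x_k)\|\to0$, or that $x_k$ is critical for $F|_{\cK_{n_k}}$ with $n_k\to\infty$. Then a subsequence converges in norm to a critical point of $F|_\cK$.
\end{lemma}
\begin{proof}
We may assume $x_k\rightharpoonup x$. In both cases Lemma \ref{lem:closing} yields bounded multipliers $\lambda_k\in\R^6$ with $\nabla F(x_k)-D\Xi(x_k)^*\lambda_k\to0$. In the second case we use here that $\nabla F(x_k)\in V_{n_k}$ and $Q_{n_k}D\Xi(x_k)^*\to0$. The vectors $\nabla F(x_k)-x_k$ form a bounded sequence in $V_N$. So a subsequence of $(x_k)$ converges in norm, and its limit is critical.
\end{proof}

\section{Engulfing the unknots}\label{sec:engulf}
In this section $\cK$ is the unknot type. The round circles correspond to the orbit
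\[
\cO:=\{(0,2\pi e^{i\varphi}):\varphi\in\R\}\subset V_0.
\]
If $(\omega,u)\in\cK$ and $u$ has only one nonzero Fourier coefficient, then the knot has constant curvature and torsion, so it is a circle. Hence every point of $\cK\setminus\cO$ has at least two nonzero Fourier coefficients. In particular its stabilizer in $\Gamma$ is finite.

\begin{lemma}[Equivariant contraction]\label{lem:contract}
Let $K\subset\cK_N$ be a compact invariant domain with smooth boundary that contains $\cO$ in its interior. Then the inclusion $K\to\cK$ is equivariantly homotopic, relative to $\cO$, to a map into $\cO$.
\end{lemma}
\begin{proof}
The pair $(K,\cO)$ is a finite $\Gamma$-CW pair \cite{Il}, and the cells outside $\cO$ have finite stabilizers. By induction over the cells it suffices to show that $\cO^\Delta\hookrightarrow\cK^\Delta$ is a weak equivalence for every finite $\Delta\subset\Gamma$ with $\cK^\Delta\ne\emptyset$.

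The phase rotations act freely on $\cK$ with quotient $\cQ$, and $\Delta$ projects to a finite group $\Lambda\subset\OO(2)$. For $(\omega,u)\in\cK^\Delta$, consider the points $(\omega',u')$ for which $\int u'\bar u$ is real and positive. This slice is $\Delta$-invariant and meets each nearby phase orbit exactly once. So it provides a local section of $\cK^\Delta\to\cQ^\Lambda$. The image of this map is therefore open, and it is closed because the circle is compact. By Theorem \ref{thm:sym} the map is thus a fiber bundle over the weakly contractible space $\cQ^\Lambda$. One of its fibers is $\cO^\Delta$.
\end{proof}

\begin{lemma}[Storing a knot in high frequencies]\label{lem:memory}
Let $K$ be as above, let $\beta\colon K\to[0,1]$ be smooth, invariant, and zero near $\cO$, and let $N_1\ge N$. Then there are $N_2$ and a smooth equivariant map $m\colon K\to V_{N_2}\cap V_{N_1}^\perp$ that vanishes exactly on $\{\beta=0\}$ and is an injective immersion on $\{\beta>0\}$.
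\end{lemma}
\begin{proof}
For $-N\le j<l\le N$ put $z_{jl}(t):=\hat u_l\overline{\hat u_j}\,e^{2\pi i(l-j)t}$. This function is invariant under phase rotations, and it transforms like $u$ under shifts and reversal. With $d:=2N+1$ let $m$ have zero $\omega$-component and $u$-component
\[
\beta\sum_{j<l}u\,z_{jl}^{a_{jl}}\big(1+z_{jl}^{d}+z_{jl}^{2d+1}+\omega z_{jl}^{3d+1}+\beta z_{jl}^{4d+1}\big).
\]
The frequencies of $uz_{jl}^a$ lie within distance $N$ of $a(l-j)$. So we can choose the integers $a_{jl}$ such that all terms occupy disjoint frequency bands above $N_1$. Each term can then be read off from $m$.

At a point with $\beta>0$, some $z=z_{jl}$ is nonzero. Taking quotients of its five terms we recover $z^d$ and $z^{d+1}$, hence $z$, and then $\omega$, $\beta$, and $u$. These operations are smooth near the given value of $m$. So $m$ is nonzero and injective on $\{\beta>0\}$, and it has smooth local left inverses there.
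\end{proof}

\begin{proposition}[Engulfing]\label{prop:engulf}
Let $L_0>0$ and let $W\subset\cK$ be an invariant open neighborhood of $\cO$. There is $L_1$ with the following property. For all large $n$ there is an equivariant diffeomorphism of $\cK_n$ that is the identity near $\cO$ and outside $\cK^{L_1}$, and that maps $\cK^{L_0}\cap V_n$ into $W$.
\end{proposition}
\begin{proof}
Fix $N$ as in Lemma \ref{lem:compress}, and a domain $K\supset\cK^{2L_0}\cap V_N$ as in Lemma \ref{lem:contract}. Let $h_t\colon K\to\cK$, $t\in[0,1]$, be the homotopy of that lemma. Points close to $\cO$ stay in $W$ during the homotopy. After slowing it down with cutoff functions, $h_t$ is the inclusion for $t\le\frac12$, it is the inclusion near $\cO$ for all $t$, and $h_1(K)\subset W$.

The track of $h$ is compact, so $r_{N_1}$ is uniformly close to the identity on it for large $N_1$. We compose with $r_{N_1}$ and approximate equivariantly by a smooth map. This gives a smooth equivariant homotopy $h_t\colon K\to\cK_{N_1}$ with $h_1(K)\subset W$ that is the inclusion near $\cO$ and for $t\le\frac13$. Choose $\beta$ as in Lemma \ref{lem:memory} such that all $h_t$ equal the inclusion on a neighborhood of $\{\beta=0\}$, and let $m$ be the resulting map.

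By Lemma \ref{lem:proj}, $\Theta_{N_1}$ is a diffeomorphism from a neighborhood of the new track onto an open subset of $\cK_{N_1}\times V_{N_1}^\perp$. Let $\sigma$ be smooth with $\sigma(0)=0$ and $\sigma=1$ on $[\frac13,1]$. For small $\varepsilon>0$ put
\[
j_t(y):=\Theta_{N_1}^{-1}\big(h_t(y),\,\varepsilon\sigma(t)m(y)\big)\in\cK\cap V_{N_2}.
\]
Each $j_t$ is an equivariant embedding. For $t\le\frac13$ this is seen from the first component. For $t\ge\frac13$ the second component is an injective immersion on $\{\beta>0\}$ and separates this set from $\{\beta=0\}$, while near $\{\beta=0\}$ the first component is the inclusion. Moreover, $j_0$ is the inclusion, $j_t$ is the inclusion near $\cO$, and $j_1(K)\subset W$.

Choose $L_1\ge6L_0$ such that the track of $j$ lies in $\cK^{L_1/2}$. None of these choices depends on $n$. For large $n$ the isotopy $j_t$ extends to an equivariant isotopy $\Phi_t$ of $\cK_n$ that is the identity near $\cO$ and outside $\cK^{L_1}$. Apply Lemma \ref{lem:compress} with $U=\Phi_1^{-1}(W)$, and follow the resulting diffeomorphism by $\Phi_1$.
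\end{proof}

\section{Construction of the energy}\label{sec:energy}
Let $\cK$ again be arbitrary and let $\cF$ be admissible. For the unknot, $\cO$ is the orbit of circles. For any other knot type, let $\cO$ be any orbit in some $\cK_N$. Such orbits exist by Lemma \ref{lem:proj}. By path lifting in \eqref{eq:bundle}, every point of $\cK$ can be joined to $\cO$ within $\cK$. A \emph{saddle} is a critical orbit that lies in some $V_n$ and whose Hessian, restricted to the normal space of the orbit, is invertible and has a negative direction.

\begin{definition}[Partial energies]
A \emph{partial energy} is a triple $(F,c,L)$, with $F$ of finite type, such that $B:=\{x\in\cK^L:F(x)\le c\}$ satisfies the following conditions.
\begin{itemize}
\item[(B1)] \textsc{(Confinement)} $\cO\subset B\subset\cK^{L/2}$.
\item[(B2)] \textsc{(Domination)} There is $\delta>0$ with $F\ge\Eb+\cF+\delta$ on $B$.
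\item[(B3)] \textsc{(Critical points)} On a neighborhood of $\cO$ in $\cK$ we have $F=\mathrm{const}+\frac12\dist^2(\cdot,\cO)$. The other critical points of $F|_\cK$ in $B$ form finitely many saddles, and there are none if $\cK$ is the unknot type. All critical points in $B$ have $F<c$.
\end{itemize}
\end{definition}
By (B1), the closed set $B$ is a neighborhood in $\cK$ of each of its points with $F<c$.

\begin{lemma}[First properties]\label{lem:first}
Partial energies exist. Let $(F,c,L)$ be one, and let $b<c$ exceed all critical values of $F|_\cK$ in $B$. Then for large $n$ the function $F|_{\cK_n}$ has no critical point in $B\cap\{F\ge b\}$. For the unknot it has none in $B\setminus\cO$.
\end{lemma}
\begin{proof}
Let $y\in\cK\setminus\cO$ be close to $\cO$, with nearest point $p\in\cO$. The gradient of $\frac12\dist^2(\cdot,\cO)$ in $\cH$ at $y$ is $y-p$. Since $\Xi(y)=\Xi(p)=0$, we have $D\Xi(y)(y-p)=O(\|y-p\|^2)$. Near $\cO$ the map $D\Xi$ has uniformly bounded right inverses with values in a fixed $V_N$. So there is a tangent vector of the form $y-p+O(\|y-p\|^2)$, and it lies in $V_n$ if $y$ does. Hence, in a neighborhood of $\cO$ that is independent of $n$, the squared distance has no critical points outside $\cO$, either on $\cK$ or on $\cK_n$. Together with Lemma \ref{lem:PS} this proves the statements about $F|_{\cK_n}$.

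For existence put $F:=a+g_0\circ P_N+\frac12\|Q_N\,\cdot\|^2$. Here $g_0$ is a smooth invariant function on $V_N\supset\cO$ that equals $\frac12\dist^2(\cdot,\cO)$ near $\cO$ and has a positive lower bound elsewhere. Take $a$ and $L$ large, and $c-a>0$ small.
\end{proof}

\subsection{Extension in finite dimensions}

\begin{proposition}[Extension on $\cK_n$]\label{prop:finite}
Let $(F,c,L)$ and $b$ be as in Lemma \ref{lem:first}, and let $L_0\ge L$. There is $L_1\ge L_0$ with the following property. For all large $n$ there are a compact invariant smooth domain $\Omega\subset\cK_n\cap\cK^{L_1}$, an invariant $h\in C^\infty(\Omega)$, and a number $h_*$ such that
\begin{enumerate}
\item[\rm(a)] $\cK^{L_0}\cap V_n$ lies in the interior of $\Omega$;
\item[\rm(b)] $h=F$ on $D:=\{y\in B\cap V_n:F(y)\le b\}$, and $h>b$ on $\Omega\setminus D$;
\item[\rm(c)] $h<h_*$ in the interior of $\Omega$, while $h=h_*$ and $Dh\ne0$ on $\partial\Omega$;
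\item[\rm(d)] the critical points of $h$ outside $D$ form finitely many saddles, and there are none if $\cK$ is the unknot type.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:first}, both $D$ and $B\cap V_n$ are compact smooth domains in $\cK_n$.

\emph{The unknot.} Apply Proposition \ref{prop:engulf} with $W:=B\cap\{F<c\}$ to obtain $L_1$ and a diffeomorphism $\Phi$. The only critical orbit of $F|_{\cK_n}$ in $B$ is $\cO$. So its negative gradient flow, cut off near the level $c$, provides an equivariant diffeomorphism $\Psi$ with support in $W$ that moves $D$ into the neighborhood of $\cO$ on which $\Phi$ is the identity. Then $\widehat\Phi:=\Psi^{-1}\Phi\Psi$ is the identity on $D$ and outside $\cK^{L_1}$. Since $\Psi$ preserves $\cK^{L_0}\cap V_n$ and $W\cap V_n$, the map $\widehat\Phi$ sends the first set into the second. Take
\[
\Omega:=\widehat\Phi^{-1}(B\cap V_n),\qquad h:=F\circ\widehat\Phi,\qquad h_*:=c.
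\]

\emph{Other knot types.} Fix $N$ as in Lemma \ref{lem:compress}. By that lemma, each point of $\cK^{L_0}\cap V_n$ can be joined within $\cK^{6L_0}\cap V_n$ to the compact set $\cK^{2L_0}\cap V_N$. Cover this set by finitely many closed coordinate balls of $\cK_N$, join each ball to $\cO$ by a path in $\cK$, and apply $r_n$ to the paths. We find $L_1$, independent of $n$, such that every point of $\cK^{L_0}\cap V_n$ is joined to $\cO$ within $\cK^{L_1/2}\cap V_n$.

Choose a compact invariant smooth domain in $\cK_n\cap\cK^{L_1}$ whose interior contains $\cK^{L_1/2}\cap V_n$. Let $\Omega$ be the union of its components that meet $\cO$. Then (a) holds, and every component of $\Omega':=\overline{\Omega\setminus D}$ meets $\partial D$. For the metric induced by $V_n$, solve
\[
\Delta v=-\varepsilon\ \text{ in }\Omega',\qquad v=0\ \text{ on }\partial D,\qquad v=1\ \text{ on }\partial\Omega.
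\]
By uniqueness $v$ is invariant. For small $\varepsilon>0$, the maximum principle and Hopf's lemma give $0<v<1$ in the interior and $Dv\ne0$ on $\partial\Omega'$. Invariant functions whose critical orbits are nondegenerate are dense among all invariant functions \cite[Lemma 4.8]{Wa}. After a $C^2$-small perturbation in the interior, $v$ has this property and still satisfies $\Delta v<0$. Its finitely many critical orbits are then saddles.

Finally, choose $\lambda$ so large that $b+\lambda v\ge F$ on a thin invariant collar of $\partial D$ in $\Omega'$, across which $F$ and $v$ increase strictly. Interpolate from $F$ to $b+\lambda v$ with a nondecreasing function of the collar coordinate. This creates no critical point, and it defines $h$ with $h_*=b+\lambda$.
\end{proof}

\subsection{Extension of partial energies}

\begin{proposition}[Induction step]\label{prop:step}
Let $(F,c,L)$ be a partial energy, let $b_0<c$, and let $k>0$. Then there is a partial energy $(F',c',L')$ such that $F'=F$ on $B\cap\{F\le b_0\}$, $L'\ge k$, and $\sup_{\cK^k}F'<c'$.
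\end{proposition}
\begin{proof}
We may assume that $k\ge L$ and that $b_0$ exceeds all critical values in $B$. Fix $b_0<b_1<b_2<b_3<b<c$, and let $L_1$ be given by Proposition \ref{prop:finite} for $L_0=2k$. With $\delta$ from (B2), choose $M>c$ such that $M\ge\Eb+\cF+\delta$ on the weakly compact set $\cK^{L_1}$. Put
\[
c':=M+k^2+3,\qquad t:=\sqrt{2c'+2},\qquad L':=2(2L_1+t).
\]
These constants do not depend on $n$. Now let $n$ be large, take $\Omega$, $h$, and $D$ from Proposition \ref{prop:finite}, and abbreviate $P=P_n$, $Q=Q_n$, $r=r_n$. Below, $o(1)$ refers to $n\to\infty$ and is uniform on $\cK^{L'}$.

\emph{Definition of $F'$.} Choose a smooth nondecreasing function $\phi$ such that
\begin{itemize}
\item $\phi(s)=s$ for $s\le b_3$, $\phi(s)\ge s$ for $s\le b$, and $\phi(b)=M$;
\item $\phi\circ h\le M+1$ on $\cK^{2k}\cap V_n$ and at all critical points of $h$;
\item $\phi=c'+1$ near $[h_*,\infty)$, and $\phi'>0$ wherever $\phi<c'+1$.
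\end{itemize}
Extend $f:=\phi\circ h\ge0$ to $\cK_n$ by the constant $c'+1$. Let $\chi$ be the composition of $h$ with a fixed cutoff function that is one below $b_1$ and zero above $b_2$, extended by zero. Since $h=F$ on $D$, the gradient of $\chi$ is bounded independently of $n$. Near $\cK^{L'}$ define
\begin{equation}\label{eq:Fnew}
F'(x):=f(rx)+\tfrac12\|Qx\|^2+\chi(rx)\,e(x),\qquad\text{where } e(x):=F(Px)-F(rx).
\end{equation}
The difference $F'-\Eb$ is a smooth invariant function of $Px$ near the compact set $P(\cK^{L'})$. Cutting it off away from this set, we obtain a function $F'$ of finite type. By \eqref{eq:proj}, both $e$ and $D(e|_\cK)$ are $o(1)$. Note that $e$ does not involve $f$. Since $F(x)=F(Px)+\frac12\|Qx\|^2$, we have
\begin{equation}\label{eq:inner}
F'(x)=F(x)+(\chi(rx)-1)\,e(x)\qquad\text{whenever }rx\in\Omega\text{ and }h(rx)\le b_3.
\end{equation}

If $x\in B$ and $F(x)\le b_0$, then $rx\in\cK^L$ and $F(rx)\le b_0+o(1)<b_1$. So $rx\in D$, and \eqref{eq:inner} gives $F'(x)=F(x)$. If $x\in\cK^k$, then $rx\in\cK^{2k}\cap V_n$, and so $F'(x)\le M+2+\frac12k^2<c'$. It remains to verify (B1)--(B3). Let $x\in B':=\cK^{L'}\cap\{F'\le c'\}$.

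\emph{Confinement.} By \eqref{eq:Fnew} we have $f(rx)<c'+1$ and $\|Qx\|\le t$. Hence $rx\in\Omega\subset\cK^{L_1}$, and \eqref{eq:back} gives $x\in\cK^{L'/2}$.

\emph{Domination.} We have $f\ge F$ on $D$ and $f\ge M$ on $\Omega\setminus D$. So $f\ge\Eb+\cF+\delta$ on $\Omega$. Weak continuity of $\cF$ gives $\cF(rx)=\cF(x)+o(1)$. Therefore
\[
F'(x)-\Eb(x)=f(rx)-\Eb(rx)+o(1)\ge\cF(x)+\delta/2 .
\]

\emph{Critical points.} Let $x$ be critical for $F'|_\cK$, and suppose first that $h(rx)\le b_2$. We claim that for large $n$ this forces $x\in B$ and $F(x)<b_0$. Otherwise there are counterexamples $x_n$ with $n\to\infty$. By \eqref{eq:inner} they satisfy $D(F|_\cK)(x_n)\to0$. By Lemma \ref{lem:PS} a subsequence converges in norm to a critical point $x_\infty$ of $F|_\cK$. The points $r_nx_n\in B$ converge to $x_\infty$ as well, so $x_\infty\in B$ and hence $F(x_\infty)<b_0$. Since $B\cap\{F<b_0\}$ is open, this is a contradiction. Thus $F'=F$ near $x$, and $x$ is one of the old critical points.

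If $h(rx)>b_2$, then near $x$ we have $F'=(f+\frac12\|\cdot\|^2)\circ\Theta_n$, and $\Theta_n$ is a local diffeomorphism. So $Qx=0$, and $x=rx$ is a critical point of $f$. As $f(x)<c'+1$, it is critical for $h$. By Lemma \ref{lem:first} it lies outside $D$. By (d) this is impossible for the unknot. For the other knot types $x$ lies on one of finitely many saddles of $h$. These are also saddles of $F'$, and there $F'\le M+1<c'$.
\end{proof}

\begin{theorem}[The energy on one knot type]\label{thm:F}
There is an invariant $F\in C^\infty(\cK)$ with $F\ge\Eb+\cF$ that agrees on each $\cK^L$ with a function of finite type. The orbit $\cO$ is a nondegenerate local minimum of $F$. All other critical orbits are saddles, and there are none if $\cK$ is the unknot type.
\end{theorem}
\begin{proof}
Start with Lemma \ref{lem:first} and apply Proposition \ref{prop:step} for $k=1,2,\dots$. We obtain partial energies $(F_k,c_k,L_k)$ with $L_k\ge k$ and $\sup_{\cK^k}F_k<c_k$. Choosing $b_0$ above this supremum in the next step, we achieve $F_{k+1}=F_k$ on $\cK^k$. The interiors of the sets $\cK^k$ exhaust $\cK$. So $F:=\lim F_k$ is smooth, and it has the stated properties by (B2) and (B3).
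\end{proof}

\section{The gradient flow and its critical knots}\label{sec:flow}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:F} to every unoriented knot type. By \eqref{eq:bundle} the resulting functions define a smooth $G$-invariant energy $\cT$ on $\cA$. Put $\cR:=\cT-\Eb$. Since $\cR\ge\cF$, the sublevel sets of $\cT$ are controlled. On each $\cK^L$ the function $\cR$ depends continuously on finitely many coordinates, so it is weakly continuous. Thus $\cR$ is admissible. The critical set of $\cT$ consists of $G$-orbits. They are compact nondegenerate critical manifolds with the same indices as the corresponding orbits in $\cS$. This proves the statements about critical unknots and local minimizers.

Let $(\gamma_k)$ be a (PS)-sequence. A subsequence comes from points $x_k$ of a single $\cK^L$. The differential of \eqref{eq:bundle} is bounded on $\SO(3)\times\cK^L$, so $\|DF(x_k)\|\to0$. By Lemma \ref{lem:PS} and compactness of $\SO(3)$, a subsequence of $(\gamma_k)$ converges in $\cA$. Hence $\cT$ satisfies (PS).

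The sublevel sets of $\cT$ are closed in $H^2$, and thus complete. By the gradient flow theorem in \cite[Section 2.2]{FSSM}, each flow line $\gamma(t)$ exists for all $t\ge0$ and subconverges to a critical knot $\gamma_\infty$. Nondegeneracy gives $\kappa>0$ such that
\[
\|\nabla\cT\|^2\ge\kappa^2\,|\cT-\cT(\gamma_\infty)|\qquad\text{near }\gamma_\infty .
\]
Put $d(t):=(\cT(\gamma(t))-\cT(\gamma_\infty))^{1/2}$, which is positive unless the flow line is constant. As long as $\gamma(t)$ is near $\gamma_\infty$, we have $-\dot d\ge\frac\kappa2\|\dot\gamma\|\ge\frac{\kappa^2}2d$. So a flow line that comes close enough to $\gamma_\infty$ stays near it, its length after time $t$ is at most $2d(t)/\kappa$, and $d$ decays exponentially. This proves (i) and (ii).

The knots that flow to the minimizing orbit form an open set, because this orbit is a nondegenerate minimum. By the center-stable manifold theorem \cite[Theorem III.7]{Sh}, each point of a saddle has a neighborhood in which the flow lines that never leave lie on a Lipschitz graph of positive codimension. Countably many such neighborhoods cover all saddles. A flow line that converges to a saddle therefore meets one of countably many nowhere dense graphs at an integer time. The flow maps are local diffeomorphisms, so the initial points of these lines form a meagre set. Baire's theorem completes the proof of (iii).
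\end{proof}

The remaining proof uses the fibration that relates knots in $\R^3$ to knots in $S^3$; compare Budney and Cohen \cite{BC}.

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $X$ be a nontrivial knot class. It is weakly equivalent to the corresponding component of the space of smooth knots in $\R^3$; see \cite[Section 3.2]{FSSM} and \cite{Pa}. Let $Y$ be the corresponding component of smooth knots in $S^3$. The space $\{(\gamma,p)\in Y\times S^3:p\notin\gamma\}$ fibers over $Y$, and the fiber is the knot complement. The total space is connected, and left multiplication in the group $S^3$ shows that it is weakly equivalent to $S^3\times X$. So we obtain a homomorphism from the knot group to $\pi_1(X)$. Its kernel is the image of $\pi_2(Y)$ and is therefore central. A Seifert surface of minimal genus provides a free subgroup of rank two in the knot group. This subgroup has trivial center, so it injects into $\pi_1(X)$.

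By \cite[Section 2.2]{FSSM}, the class $X$ contains a minimizer of $\cE$. Suppose that all critical knots in $X$ are congruent to it. Then the minimum is the only critical value, and by (PS) the gradient flow moves any compact subset of $X$ into any given neighborhood of the critical set. This set is a union of components of a homogeneous space of $G$. It is thus a compact topological manifold, and a small neighborhood deforms into it within $X$. The fundamental group of each of its components is virtually abelian. Applying the deformation to a wedge of two loops, we see that every two-generator subgroup of $\pi_1(X)$ is virtually abelian. This contradicts the first paragraph.

The argument is the same in $H^{1+s}$. For $\TP^{(p,2)}$ the hypotheses are verified in \cite[Theorem 1.3 and Section 4.3]{FSSM}.
\end{proof}

\end{document}
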